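\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newcommand{\B}{\mathbb B}\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\KK}{\mathbb K}
\newcommand{\cA}{\mathcal A}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
\newcommand{\fb}{\mathfrak b}\newcommand{\fm}{\mathfrak m}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ld}{ld}\DeclareMathOperator{\nn}{NNef}
\DeclareMathOperator{\Bs}{Bs}\DeclareMathOperator{\mov}{mov}
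\DeclareMathOperator{\Wr}{Wr}\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\title[Uniruledness of base loci for foliations]{Uniruledness of base loci of adjoint divisors of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Foliations; restricted, stable and augmented base loci; rational curves}
\subjclass[2020]{14J40, 14E30, 32M25}

\begin{document}

\begin{abstract}
We extend the uniruledness theorem of Boucksom, Broustet and Pacienza for base loci of adjoint divisors to foliations of any rank on any normal projective variety. The components may have any codimension, and the hypotheses on singularities are local. The rational curves obtained are tangent to the foliation and satisfy an optimal degree bound. The proof uses neither a minimal model program nor a resolution of singularities for foliations.
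\end{abstract}

\maketitle

\section*{Introduction}

We work over $\C$. An $\R$-Cartier divisor $L$ on a normal projective variety $X$ has three asymptotic base loci \cite{ELMNP}. Its \emph{stable base locus} $\B(L)$ is the intersection of the supports of the effective $\R$-divisors $G\sim_\R L$. The \emph{restricted} and \emph{augmented} base loci are
$$
\B_-(L)=\bigcup_A\B(L+A),\qquad \B_+(L)=\bigcap_A\B(L-A),
$$
where $A$ runs over the ample $\R$-divisors, so that $\B_-(L)\subset\B(L)\subset\B_+(L)$. The set $\B_-(L)$ is a countable union of subvarieties. Its components are by definition the maximal subvarieties that it contains.

Following work of Takayama \cite{Tak} on smooth varieties, Boucksom, Broustet and Pacienza \cite[Theorem A]{BBP} proved that for a klt pair $(X,\Delta)$ the components of $\B_-(K_X+\Delta)$ are uniruled, and that so are those of $\B(K_X+\Delta)$ and $\B_+(K_X+\Delta)$ when $K_X+\Delta$ is big. Tsakanikas and Xie \cite{TX} extended this to NQC klt generalized pairs, and in part to log canonical ones. Both of these proofs run a minimal model program.

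Our aim is to replace $K_X$ by the canonical divisor of an arbitrary foliation. A \emph{foliated pair} $(X,\cF,\Delta)$ consists of a normal projective variety $X$, a foliation $\cF\subset T_X$ of rank $r\ge1$ and an effective $\R$-Weil divisor $\Delta$ such that $K_\cF+\Delta$ is $\R$-Cartier. The \emph{log discrepancy} of a prime divisor $E$ on a birational model $\pi:Y\to X$ is
$$
\ld(E)=\coeff_E\big(K_{\cF_Y}-\pi^*(K_\cF+\Delta)\big)+\iota(E),
$$
where $\iota(E)=0$ if $E$ is invariant and $\iota(E)=1$ otherwise. The pair is \emph{lc along} a subvariety $V$ if $\ld(E)\ge0$ for every $E$ with centre exactly $V$. This is no condition when $V=X$. A curve $C\subset X$ is \emph{tangent to} $\cF$ if every local K\"ahler $1$-form on $X$ that annihilates $\cF$ pulls back to zero on the normalization of $C$. If $C$ meets the open set where $X$ and $\cF$ are smooth, this says that $C$ lies in the closure of a leaf.

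Section 1 contains preliminary material, and in Section 2 we prove the following.

\begin{thmA}
Let $(X,\cF,\Delta)$ be a foliated pair of rank $r$, let $H$ be a nef $\R$-divisor (possibly zero), and set $L=K_\cF+\Delta+H$. Let $V$ be a component of $\B_-(L)$ along which the pair is lc. Then $V$ is covered by rational curves $C$ tangent to $\cF$ such that
$$
H\cdot C<\min\{r,\dim V\}+1 .
$$
\end{thmA}

For instance, if $\cF$ is any foliation on a projective manifold, each component of $\B_-(K_\cF)$ not contained in the singular set of $\cF$ is covered by rational curves lying in closures of leaves.

When $V=X$, Theorem A comes down to the theorem of Campana and P\u aun \cite{CP}, which builds on \cite{BM}, and to the optimal bend-and-break of Jovinelly, Lehmann and Riedl \cite{JLR}. We use both. The constant $r+1$ also appears in the foliated bend-and-break described in \cite[\S3.1]{Liu}. For $V\ne X$, the method of \cite{BBP} would need a minimal model program for $\cF$. The literature provides one in special cases, such as low dimension or algebraically integrable foliations; see \cite{CHLX} and the survey \cite{CS2}. In rank one, related results are the cone theorems of \cite{BM,CS1}, and a statement in the spirit of Theorem A was suggested by Brunella \cite[\S8]{Bru}. For $\cF=T_X$, rational curves through the points of non-nef subvarieties not contained in $X_{\rm sing}\cup\Supp\Delta$ are constructed in \cite{LSWZ}.

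Section 3 deals with the other two loci. Let $\fm_W$ be the maximal ideal of $\cO_{X,W}$. We call the pair \emph{uniformly klt along} $W$ if there is $\e>0$ with $\ld(E)\ge\e\ord_E(\fm_W)$ for every $E$ with centre $W$. This holds if $\cF=T_X$ and $(X,\Delta)$ is klt at the generic point of $W$. It also holds if $X$ and $\cF$ are smooth and $\Delta=0$ at that point, and $W$ is not invariant.

\begin{thmB}
Let $(X,\cF,\Delta)$, $H$ and $L$ be as in Theorem A. Let $W$ be a component of $\B_+(L)$, and let $V$ be either $W$ or a component of $\B(L)$ contained in $W$. Assume that the pair is lc along $V$ and that one of the following holds:
\begin{enumerate}
\item[(i)] $L$ is big and the pair is uniformly klt along $W$;
\item[(ii)] $H$ is ample and the pair is lc along $W$.
\end{enumerate}
Then $V$ is covered by rational curves $C$ tangent to $\cF$ such that $H\cdot C\le r+1$.
\end{thmB}

We prove both theorems for generalized pairs as well (see \S\ref{ss:pairs}). For $\cF=T_X$ they contain the uniruledness assertions of \cite[Theorem A]{BBP}. We do not address the equality $\B=\B_-$ proved there for big klt pairs, and we do not know whether ``uniformly'' can be omitted in (i) for general foliations.

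The bounds are optimal. For $r+1$, take the foliation by the fibres of $\mathbb P^r\times Z\to Z$. For $\dim V+1$, take $\cF=T_X$ and let $\Delta=V$ be the exceptional divisor of the blow-up of a smooth point. Some hypothesis on singularities is also needed. Let $X$ be a ruled surface over an elliptic curve with disjoint sections $C_0$ and $C_\infty$, where $C_0^2<0$. Take $\cF=T_X$, $\Delta=bC_0$ and $H=2C_\infty$, so that $L\sim_\R(b-1)C_0+C_\infty$. Then the elliptic curve $C_0$ equals $\B_-(L)$ for $b>1$, and $\B_+(L)$ for $b=1$.

The proof goes as follows. Since no ample model of $L$ is available, we construct a real valuation $v$ centred at $V$ that behaves like a Rees valuation of the asymptotic base ideal of $L$. The foliation induces a foliation $\cG'$ on a subfield of the residue field of $v$. If the desired curves do not exist, the Campana--P\u aun theorem yields a twisted pluricanonical form of $\cG'$ that is regular on all birational models. Using Wronskians along the leaves and a maximum principle, we show that this form is asymptotically made of initial terms of global sections on $X$. These sections vanish too little along $v$, which is a contradiction.

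The plan of contradicting the base locus by extending forms is Takayama's. The maximum principle is a version of the Shilov boundary of non-archimedean analysis \cite{Ber}, and the way we use it is inspired by Seidenberg's theorem on derivations and integral closure \cite{Sei}.

\section{Preliminaries}

\subsection{Foliated pairs}\label{ss:pairs}
Let $K$ be the function field of a variety of dimension $n$. Models of $K$ are normal and projective. Valuations of $K$ are real valued, nontrivial, and trivial on $\C$. We write $O_v$ and $\kappa(v)$ for the valuation ring and the residue field of $v$, and call $v$ \emph{divisorial} if it is a positive multiple of some $\ord_E$. The value of $v$ on an ideal or an $\R$-Cartier divisor is computed at its centre. For a $\Q$-divisor $\xi$ on a model we view $H^0(\xi)=\{f:\dv f+\xi\ge0\}$ as a subspace of $K$.

A foliation of rank $r$ amounts to an $r$-dimensional subspace $\cF$ of $\cT=\Der_\C K$ closed under the bracket. A generator $\Xi$ of $\bigwedge^r\cF$ fixes the divisor $K_\cF=-\dv\Xi$ on every model. We write $\Pi$ for a generator of $\bigwedge^n\cT$. An element $\Upsilon\in\bigwedge^p\cT$ is evaluated on $p$-tuples of functions by $(\partial_1\wedge\dots\wedge\partial_p)(f)=\det(\partial_if_j)$. We set
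$$
v(\Upsilon)=\inf_{f_j\in K^\times}\Big(v(\Upsilon(f))-\sum_j v(f_j)\Big),\qquad
v^\circ(\Upsilon)=\inf_{f_j\in O_v}v(\Upsilon(f))\ \ge\ v(\Upsilon).
$$
The first quantity is dual to the K\"ahler seminorm of \cite{Tem}.

In each variable, $\Upsilon(f)/f_1\cdots f_p$ is a homomorphism $K^\times\to K$. The first infimum may therefore be taken over any set of generators of $K^\times$. If the value group is dense, we may restrict to $0\le v(f_j)<\e$, and $v^\circ(\Upsilon)=v(\Upsilon)$. If it is discrete, we may restrict to units and one uniformizer, so the two infima are finite at the same time. For $v=\ord_E$ this gives
\begin{equation}\label{eq:div}
v^\circ(\Xi)=-\coeff_EK_\cF,\qquad v(\Xi)=v^\circ(\Xi)-\iota(E).
\end{equation}

We allow pairs to have a nef part. This is a nef $\R$-divisor $M$ on a model $\pi:Y\to X$, and the requirement is then that
$$
D=K_\cF+\Delta+\pi_*M
$$
be $\R$-Cartier. Theorems A and B will be proved for $L=D+H$. The log discrepancy of an arbitrary valuation is
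$$
\ld(v)=-v(\Xi)-v(D)+v(M).
$$
By \eqref{eq:div} this extends the definition in the introduction.

\subsection{The non-nef locus}
For a big class $\alpha\in N^1(X)$, let $\sigma_v(\alpha)$ be the infimum of $v(G)$ over the effective $\R$-Cartier divisors $G\equiv\alpha$. The function $\sigma_v$ is homogeneous and convex. For pseudoeffective $\alpha$ one sets $\sigma_v(\alpha)=\sup_A\sigma_v(\alpha+A)$, with $A$ ample. The \emph{non-nef locus} $\nn(L)$ is the union of the centres of the divisorial valuations with $\sigma_v(L)>0$. Countably many of these centres suffice, by \cite[Proposition 2.8]{ELMNP} applied on a resolution. So each component of $\nn(L)$ is such a centre.

The next statement was conjectured in \cite{BBP} and proved for klt varieties in \cite{CDB}. In general it is a direct consequence of the envelope theorem of Wu \cite{Wu} and Fang--Han--Xia \cite{FHX}. This is our only use of that theorem.

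\begin{prop}\label{prop:nnef}
If $L$ is pseudoeffective, then $\nn(L)=\B_-(L)$.
\end{prop}
\begin{proof}
The inclusion $\subset$ is elementary \cite{BBP}. For the other one we may assume that $L$ is big and Cartier. By the envelope theorem, $v\mapsto-\sigma_v(L)$ is the restriction to divisorial valuations of a homogeneous $L$-psh function. Such a function is a decreasing limit of homogeneous Fubini--Study functions of $\Q$-line bundles $L_i$ whose classes tend to that of $L$; see \cite[\S2.2]{FHX}. Thus there are linear systems $\mathfrak d_i\subset|m_iL_i|$ with $v(\mathfrak d_i)\le m_i\sigma_v(L)$ for all divisorial $v$. If $x\notin\nn(L)$, taking $v$ centred at $x$ shows that $x\notin\B(L_i)$. Finally $\B(L+A)\subset\B(L_i)$ for $A$ ample and $i\gg0$.
\end{proof}

\subsection{Tame valuations}
Suppose that $v(\Xi)$ is finite. A tuple $z\in(K^\times)^r$ is \emph{$\e$-optimal} for $\Xi$ if $\theta=\Xi(z)/z_1\cdots z_r$ satisfies $v(\theta)\le v(\Xi)+\e$. Its \emph{dual frame} is the basis of $\cF$ defined by $\partial_jz_l=\delta_{jl}z_l$. These derivations commute, and $\Xi=\theta\,\partial_1\wedge\dots\wedge\partial_r$. Substituting arbitrary functions for some of the $z_j$ in $\Xi(z)$ shows that every wedge product $\partial_I$ of the $\partial_j$ has $v(\partial_I)\ge-\e$. The coefficients of $\Upsilon=\sum a_I\partial_I$ are $a_I=\Upsilon(z_I)/\prod_{j\in I}z_j$. Hence
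\begin{equation}\label{eq:cramer}
\min_Iv(a_I)-\e\ \le\ v(\Upsilon)\ \le\ \min_Iv(a_I).
\end{equation}

We call $v$ \emph{tame} if $v(\Pi)>-\infty$. This is a form of the condition of finite log discrepancy of \cite{JM}, and the next proof uses the monomial retractions of that paper.

\begin{lem}\label{lem:tame}
Let $v$ be tame. Then $v(\Upsilon)$ is finite for every $\Upsilon\ne0$, and the following hold.
\begin{enumerate}
\item[(a)] Fix a model of $K$ and finitely many nonzero functions and multivector fields. There are divisorial valuations with the same centre as $v$ on this model whose values on these objects are arbitrarily close to those of $v$.
\item[(b)] If $y_1,\dots,y_d\in O_v$ lift a transcendence basis of $\kappa(v)$, then for every $\e>0$ they are part of an $\e$-optimal tuple for $\Pi$.
\item[(c)] If $v$ is discrete, it is divisorial.
\end{enumerate}
\end{lem}
\begin{proof}
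Let $x$ be $\e$-optimal for $\Pi$. Rescale $\Pi$ to be the wedge product of the dual frame, so that $-\e\le v(\Pi)\le0$. The first assertion follows from \eqref{eq:cramer}.

Take a smooth model $Y$ above the given one on which the $y_l$ are regular at the centre $\eta$ of $v$. We also require one simple normal crossing divisor to support the divisors of $\Pi$, of the $x_j$, of the given functions, and of the coefficients $a_I$ of the given fields. Let $z_1,\dots,z_{n-d}$ be regular parameters at $\eta$ that include local equations of its components. Then
$$
\Pi=h\,\bigwedge_j z_j\partial_{z_j}\wedge\bigwedge_l y_l\partial_{y_l},
$$
where $h$ is a unit times a Laurent monomial in $z$. The forms $dx_j/x_j$ are logarithmic, so $1/h\in\cO_{Y,\eta}$. Thus $-\e\le v(\Pi)\le v(h)\le0$, and $(z,y)$ is $\e$-optimal. This proves (b).

Let $v'$ be the monomial valuation at $\eta$ with positive rational weights close to the $v(z_j)$. It is divisorial, and it is close to $v$ on all the functions above. The derivations $z_j\partial_{z_j}$ and $y_l\partial_{y_l}$ preserve monomial ideals, so $v'(\Pi)=v'(h)\ge-2\e$. Hence $x$ is $2\e$-optimal for $v'$, and (a) follows from \eqref{eq:cramer} for $v$ and $v'$.

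Suppose that $v(K^\times)=\Z$ and $\e<1$. Then $\partial=z_1\partial_{z_1}$ has $v(\partial)\ge0$. It induces a derivation of $\kappa(v)$, which is zero because $\partial y_l=0$. If $n-d\ge2$, the unit $f=z_1^{v(z_2)}z_2^{-v(z_1)}$ satisfies $\partial f=v(z_2)f$, a contradiction. So $\eta$ has codimension one, which proves (c).
\end{proof}

\subsection{Peak semivaluations}
Let $S$ be a $\C$-algebra graded by an abelian group, possibly trivial. \emph{Elements of graded rings are always taken to be homogeneous}, and only elements of equal degree are added. An \emph{order function} is a map $\nu$ from the elements of $S$ to $\R\cup\{\infty\}$ with $\nu(0)=\infty$, $\nu|_{\C^\times}=0$ and
$$
\nu(f+g)\ge\min\{\nu(f),\nu(g)\},\qquad\nu(fg)\ge\nu(f)+\nu(g),\qquad\nu(f^m)=m\nu(f).
$$
It is a \emph{semivaluation} if always $\nu(fg)=\nu(f)+\nu(g)$.

Let $(I_m)_{m\in\Z}$ be a decreasing exhaustive filtration of $S$ by graded subspaces, with $I_mI_{m'}\subset I_{m+m'}$ and $1\in I_0\setminus I_1$. Put $\nu(f)=\sup\{m/q:f^q\in I_m\}$. Directly from the definition,
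\begin{equation}\label{eq:monomials}
\begin{gathered}
\text{if }\nu(f_1),\dots,\nu(f_p)>t\text{ and }k\gg0,\\
\text{then all monomials of degree $k$ in the $f_j$ lie in }I_{\lceil tk\rceil}.
\end{gathered}
\end{equation}
In particular $\nu$ is an order function.

\begin{lem}\label{lem:peak}
Let $\nu$ be an order function and let $\nu(g)<\infty$. There is a semivaluation $w\ge\nu$ with $w(g)=\nu(g)$ and the following property:
\begin{enumerate}
\item[(P)] given finitely many $f_j\in S$ and real numbers $t_j<w(f_j)$, there is $u\in S$ with $w(u)<\infty$ and $\nu(uf_j)>w(u)+t_j$ for all $j$.
\end{enumerate}
\end{lem}
A semivaluation $w\ge\nu$ satisfying (P) will be called a \emph{peak} of $\nu$.
\begin{proof}
For an order function $\mu$, call $u$ \emph{$\mu$-multiplicative} if $\mu(u)<\infty$ and $\mu(uf)=\mu(u)+\mu(f)$ for all $f$. Let $\mathcal P$ be the set of order functions $\mu\ge\nu$ that satisfy (P) with a $\mu$-multiplicative $u$. It contains $\nu$. Write $\mu\preceq\mu'$ if $\mu\le\mu'$ and every $\mu$-multiplicative element is $\mu'$-multiplicative with the same value. The pointwise supremum of a chain is an upper bound for it in $\mathcal P$.

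For $\mu\in\mathcal P$ and $\mu(h)<\infty$, consider the increasing limit
$$
\mu_h(f)=\lim_m\big(\mu(h^mf)-m\mu(h)\big).
$$
It is an order function with $\mu\preceq\mu_h$, and $h$ is $\mu_h$-multiplicative with $\mu_h(h)=\mu(h)$. Moreover $\mu_h\in\mathcal P$. Indeed, if $t_j<\mu_h(f_j)$, then $t_j+m\mu(h)<\mu(h^mf_j)$ for some $m$. If $u$ is given by (P) for $\mu$ and these data, then $uh^m$ works for $\mu_h$.

By Zorn's lemma there is a maximal $w\succeq\nu_g$. It satisfies $w_h=w$ whenever $w(h)<\infty$, so it is a semivaluation.
\end{proof}

\subsection{Wronskians}
Let $\partial_1,\dots,\partial_r$ be linearly independent derivations of a field of characteristic zero, whose span is closed under the bracket. For $k\ge1$ put
$$
N=\binom{k+r}{r},\qquad c=\binom{k+r}{r+1}=\frac{kN}{r+1},\qquad
\Wr^\partial(g_1,\dots,g_N)=\det(\partial^\alpha g_j)_{|\alpha|\le k,\,j},
$$
where $\partial^\alpha=\partial_1^{\alpha_1}\cdots\partial_r^{\alpha_r}$. We need three classical identities.
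\begin{enumerate}
\item[(W1)] A change of frame with determinant $h$ multiplies $\Wr^\partial$ by $h^c$.
\item[(W2)] $\Wr^\partial(ug_1,\dots,ug_N)=u^N\Wr^\partial(g_1,\dots,g_N)$.
\item[(W3)] If $\det(\partial_ig_j)_{i,j\le r}\ne0$, the Wronskian of the monomials $g^\beta$, $|\beta|\le k$, is a nonzero integer times $\det(\partial_ig_j)^c$.
\end{enumerate}
In (W1) and (W2) the rows change by a block triangular matrix. Its diagonal blocks are the symmetric powers of the change of frame, respectively $u$ times the identity. For (W3), use (W1) to pass to the frame $\partial/\partial g_j$, where the matrix is triangular.

Now let $\Xi=\theta\,\partial_1\wedge\dots\wedge\partial_r$ generate $\bigwedge^r\cF$, and let $\xi$ and $D\ge K_\cF$ be $\Q$-divisors on $X$. Then
\begin{equation}\label{eq:wr}
s_1,\dots,s_N\in H^0(\xi)\quad\Longrightarrow\quad\theta^c\Wr^\partial(s_1,\dots,s_N)\in H^0(N\xi+cD).
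\end{equation}
To check this at a prime divisor of $X$, pass to a regular local frame of $\cF$ by (W1), and factor out the $s_j$ of least order by (W2).

\subsection{Pseudoeffectivity and rational curves}
For a curve $C\not\subset\Bs|qH|$, let $\mov_C|qH|$ be the degree of the moving part of the pull-back of $|qH|$ to the normalization of $C$.

\begin{defn}
Let $\cF$ be a foliation of rank $r$ on $X$ and $H$ a $\Q$-Cartier divisor. A subvariety $W$ is \emph{$H$-short} if the following holds for every $q\ge1$ with $qH$ Cartier. Each point of $W\setminus\Bs|qH|$ lies on a rational curve $C\subset W$ tangent to $\cF$ with
$$
\mov_C|qH|<q\big(\min\{r,\dim W\}+1\big).
$$
\end{defn}

\begin{lem}\label{lem:curves}
Fix $q$ with $qH$ Cartier and $W\not\subset\Bs|qH|$. Let $f:Z\to W$ be a surjective morphism from a projective manifold such that the moving part $P$ of $f^*|qH|$ is free. Let $\cG'$ be a foliation of rank at most $r$ on $Z$. Assume that:
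\begin{enumerate}
\item[(a)] local $1$-forms on $X$ annihilating $\cF$ pull back to forms annihilating $\cG'$;
\item[(b)] no nonzero algebraically integrable subfoliation of $\cG'$ kills $\C(W)$;
\item[(c)] $qK_{\cG'}+P$ is not pseudoeffective.
\end{enumerate}
Then the condition defining $H$-shortness holds for this $q$.
\end{lem}
\begin{proof}
Choose a $\Q$-divisor $A$ such that $A-P/q$ is ample and $K_{\cG'}+A$ is not pseudoeffective. Choose a movable class $\alpha$ with $(K_{\cG'}+A)\cdot\alpha<0$. Let $\cH\ne0$ be the largest term of the Harder--Narasimhan filtration of $\cG'$ with positive minimal slope. For reasons of slope the bracket $\bigwedge^2\cH\to\cG'/\cH$ vanishes. So $\cH$ is a foliation, and it is algebraically integrable by \cite[Theorem 1.1]{CP}. Since $K_\cH\cdot\alpha\le K_{\cG'}\cdot\alpha$, the divisor $K_\cH+A$ is not pseudoeffective.

Let $Z'\to Z$ be a modification on which $\cH$ is given by a fibration as in \cite[Remark 3.3]{CP}, and let $F$ be a very general fibre. We claim that $K_F+A|_F$ is not pseudoeffective. Otherwise $K_F+(1+\e)A|_F$ is big for rational $\e>0$. Then $K_{Z'}+\Gamma$ is pseudoeffective, where the simple normal crossing boundary $\Gamma$ is a general $\Q$-divisor in the class of $(1+\e)A$ plus the pull-back of a general, sufficiently ample divisor on the base. By \cite[Theorem 3.4 and Remark 3.3]{CP}, $K_\cH+(1+\e)A$ is pseudoeffective on $Z$. This is false for small $\e$.

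By \cite{BDPP}, $F$ is covered by curves on which $K_F+A$ is negative. By \cite[Theorem 1.1]{JLR}, it is then covered by rational curves of $A$-degree less than $\rk\cH+1$. So $Z$ carries a covering family of rational curves tangent to $\cH$, of $P$-degree less than $q(\rk\cH+1)$. The intersection of $\cH$ with $T_{Z/W}$ is algebraically integrable, hence zero by (b). Therefore $\rk\cH\le\dim W$, and $f$ does not contract the general curve of the family. The image of that curve is tangent to $\cF$ by (a).

Given $x\in W\setminus\Bs|qH|$, specialize to a connected cycle with rational components that meets $f^{-1}(x)$. Some component $C'$ maps onto a curve $C$ through $x$. As $P$ is nef, $\mov_C|qH|\le P\cdot C'<q(\rk\cH+1)$. Finally $C$ is tangent to $\cF$. Indeed, on a smooth fibred surface, a $1$-form that restricts to zero on the general fibres restricts to zero on every component of every fibre.
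\end{proof}

For a pair with adjoint divisor $D$ we deduce:
\begin{equation}\label{eq:notpsef}
\text{if $D+H$ is not pseudoeffective, then $X$ is $H$-short.}
\end{equation}
Indeed, let $f:Z\to X$ be a high enough resolution and $\cG'=\cF$. Up to an exceptional divisor, $f^*(D+H)-(K_{\cG'}+P/q)$ is the sum of an effective and a nef divisor. So (c) holds.

The next lemma describes what happens when (c) fails on all models.

\begin{lem}\label{lem:form}
Let $Z_0$ be a projective manifold of dimension $d$ with function field $K'$. Let $\cG'$ be a foliation on it, possibly zero, and let $\Xi'$ and $\Pi'$ generate $\det\cG'$ and $\det\Der K'$. Let $P$ be a divisor and $B$ a very ample divisor on $Z_0$. Assume that $qK_{\cG'}+P$ is pseudoeffective on every smooth model above $Z_0$. Then for each $m\ge1$ there is $\phi\in K'^\times$ such that every tame valuation $w$ of $K'$ satisfies
$$
w(\phi)+m\,w(P)+(d+1)w(B)\ \ge\ w^\circ(\Pi')+mq\,w^\circ(\Xi').
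$$
\end{lem}
\begin{proof}
On a smooth model $Z$ above $Z_0$, put $G=m(qK_{\cG'}+P)$. Then $G+B$ is big. By Nadel vanishing \cite[Theorem 11.2.12]{Laz},
$$
h^0\big(Z,\cO_Z(K_Z+G+jB)\otimes\cJ(\|G+B\|)\big)
$$
is a polynomial of degree at most $d$ in $j\ge1$. It is nonzero since $B$ is big, so it does not vanish at all of $1,\dots,d+1$. Hence $H^0(K_Z+G+(d+1)B)\ne0$.

These finite-dimensional subspaces of $K'$ decrease as $Z$ goes up. They therefore have a common nonzero element $\phi$. By \eqref{eq:div}, this gives the inequality for divisorial $w$, and a fortiori the inequality with $w(\Pi')$ and $w(\Xi')$ on the right. The latter passes to all tame $w$ by Lemma \ref{lem:tame}(a). If $w$ is tame and not divisorial, its value group is dense by Lemma \ref{lem:tame}(c), and then $w^\circ=w$.
\end{proof}

\section{Proof of Theorem A}

Both theorems will follow from the next statement.

\begin{prop}\label{prop:main}
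Let $L$ be a pseudoeffective $\R$-divisor on a normal projective variety $X$, and let $W$ be a component of $\nn(L)$. There are a tame valuation $v$ with centre $W$ and a linear form $\ell$ on $N^1(X)$ with the following properties.
\begin{enumerate}
\item[(i)] $\ell(L)>0$, and $\ell(G)\le v(G)$ for every effective $\R$-Cartier divisor $G$.
\item[(ii)] Consider any foliated pair on $X$, with adjoint divisor $D$, and any $\Q$-Cartier divisor $H$. If $\ld(v)+\ell(D+H)>0$, then $W$ is $H$-short.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem A]
Let $H'$ be a $\Q$-Cartier divisor such that $H'-H$ is ample and small. It is enough to show that $V$ is $H'$-short. If $L$ is not pseudoeffective, then $V=X$ and we use \eqref{eq:notpsef}. Otherwise $V$ is a component of $\nn(L)$ by Proposition \ref{prop:nnef}, and we take $(v,\ell)$ from Proposition \ref{prop:main}. The pair is lc along $V$, so $\ld(v)\ge0$ by Lemma \ref{lem:tame}(a). Since $\ell(D+H')>0$ for $H'$ close to $H$, part (ii) applies.
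\end{proof}

The rest of the section proves Proposition \ref{prop:main}. Put $K=\C(X)$, $n=\dim X$ and $O=\cO_{X,W}$.

\subsection{The valuation}\label{ss:val}
Adding a small ample divisor to $L$ keeps $W$ a component of the non-nef locus, and (i) forces $\ell\le0$ on ample classes. After doing so and rescaling, we may assume that $L$ is a big Cartier divisor with $H^0(L)\ne0$.

Choose a very ample divisor $A$ with $A+L$ ample. Choose $\Pi$ and a Cartier divisor $A_0\ge K_X=-\dv\Pi$, and put $A_1=A_0+(n+1)A$. We arrange that $W$ is not contained in the support of $L$, $A$ or $A_0$. Sections of their combinations then lie in $O$, and so does $\Pi(z)$ for $z\in O^n$.

Let $\fb_m\subset O$ be the ideal generated by $H^0(mL)$. Let $\nu$ be the order function of the filtration given by $I_m=\sum_{p\ge m}\fb_p$ for $m>0$ and $I_m=O$ for $m\le0$. There is a divisorial $v'$ with centre $W$ and $\sigma_{v'}(L)>0$. We have $\nu\le v'/\sigma_{v'}(L)$, so $\nu$ is finite on $O\setminus\{0\}$.

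Fix a resolution $\pi:Y\to X$. For $t\ge0$, let $J_t\subset O$ be the stalk at $W$ of
$$
\cJ_t=\pi_*\big(\cO_Y(K_Y)\otimes\cJ(t\|\pi^*L\|)\big)\subset\cO_X(A_0).
$$
For $p$ sufficiently divisible, $J_t$ consists of the $f\in K$ such that
\begin{equation}\label{eq:mult}
v'(f)-v'(\Pi)>\tfrac tp\,v'(\fb_p)\quad\text{for all divisorial $v'$ whose centre contains }W.
\end{equation}
By Nadel and local vanishing, $\cJ_t\otimes\cO_X(\lceil t\rceil L+jA)$ has no higher cohomology for $j\ge1$. Castelnuovo--Mumford regularity gives the usual uniform generation statement (compare \cite[\S11.2]{Laz}):
\begin{equation}\label{eq:gen}
J_t\text{ is generated by elements of }H^0(\lceil t\rceil L+A_1).
\end{equation}
Moreover, for nonzero $u,z_1,\dots,z_n\in O$,
\begin{equation}\label{eq:jac}
\nu(uz_1\cdots z_n)>t\quad\Longrightarrow\quad u\,\Pi(z)\in J_t .
\end{equation}
Indeed, for $f=u\Pi(z)$ the left side of \eqref{eq:mult} is positive by \eqref{eq:div}. It is also at least $v'(uz_1\cdots z_n)$, hence at least $\frac{t'}pv'(\fb_p)$ for some $t'>t$ and all sufficiently divisible $p$, independently of $v'$.

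\begin{lem}\label{lem:val}
There is a peak $v$ of $\nu$ that extends to a tame valuation of $K$ with centre $W$. It satisfies $v(J_t)\ge t+v(\Pi)$ and $\sigma_v(L)\ge1$.
\end{lem}
\begin{proof}
Pick $0\ne h\in H^0(p_0L-A_1)$ for some $p_0>0$. By \eqref{eq:gen}, $\nu(hf)\ge t$ for all $f\in J_t$. Pick a transcendence basis $x_1,\dots,x_n\in O$ of $K$. Pick a nonzero multiple $g\in O$ of $h\,\Pi(x)$ such that $O[1/g]$ is a localization of an \'etale $\C[x]$-algebra. Let $v$ be a peak with $v(g)=\nu(g)<\infty$.

Let $z\in O^n$ and $0\le t<v(z_1\cdots z_n)$. By (P) and \eqref{eq:jac} there is $u$ with $v(u)<\infty$ and $u\Pi(z)\in J_{v(u)+t}$. Thus $v(h)+v(\Pi(z))\ge t$. We obtain
\begin{equation}\label{eq:tame}
v(\Pi(z))\ge\sum_jv(z_j)-v(h),
\end{equation}
infinite values included. Take for $z$ the tuple $x$ with $x_j$ replaced by an element $f$ with $v(f)=\infty$. We find that $v(\Pi(x)\,\partial f/\partial x_j)=\infty$. So $\{v=\infty\}$ generates a proper ideal of $O[1/g]$ that is stable under all the $\partial/\partial x_j$. Such an ideal is zero. Hence $v$ extends to a valuation of $K$. It is nontrivial because $v(\fb_m)\ge m$, and tame by \eqref{eq:tame}. The bound on $v(J_t)$ follows from \eqref{eq:mult} and Lemma \ref{lem:tame}(a).

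Suppose that $\cJ(t\|\pi^*L\|)$ is trivial at the centre of $v$ on $Y$. The same approximation gives $-v(\Pi)-v(K_Y)\ge t$, which fails for large $t$. By \cite[Proposition 2.8]{ELMNP}, this centre lies in $\nn(\pi^*L)$. So the centre of $v$ on $X$ lies in $\nn(L)$. It contains $W$, and therefore equals $W$.

Finally write $L\sim_\Q A'+F$ with $A'$ ample and $F\ge0$, and let $G\equiv L$ be effective. For rational $\e>0$ the divisor $(1+\e)L-G-\e F$ is ample. So $(1+\e)L$ is $\Q$-linearly equivalent to effective $\Q$-divisors whose value is arbitrarily close to $v(G)+\e v(F)$. As $v(\fb_m)\ge m$, this number is at least $1+\e$. Hence $v(G)\ge1$.
\end{proof}

Let $\ell$ be a linear form with $\ell\le\sigma_v$ on the big cone and $\ell(L)=\sigma_v(L)\ge1$. It satisfies Proposition \ref{prop:main}(i). For an $\R$-Cartier divisor $\xi$ put $\lambda(\xi)=v(\xi)-\ell(\xi)$. Then
\begin{equation}\label{eq:lambda}
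v(f)+\lambda(\xi)\ge0\qquad\text{for }0\ne f\in H^0(\xi).
\end{equation}

The purpose of the peak property is the following lemma. Up to coefficients in $O$, it realizes any finite set of functions by sections of a divisor with bounded $\lambda$.

\begin{lem}\label{lem:cheap}
There is a constant $C_0>0$ with the following property. Let $0<\e\le1$, and let $F\subset K^\times$ be a finite set containing $1$ on which $v\ge-\e$. Then there are a Cartier divisor $\xi$ and a finite set $S\subset H^0(\xi)$ such that
$$
F\subset\sum_{s\in S}Os,\qquad v\ge-3\e\ \text{ on }S,\qquad 0\le\lambda(\xi)\le C_0 .
$$
\end{lem}
\begin{proof}
Let $z\in O^n$ be $\e$-optimal for $\Pi$. Choose $0\ne b\in O$ with $bF\subset O$ and $v(b)\ge2$. By (P) there is $0\ne u_0\in O$ such that
$$
\nu(u_0bfz_1\cdots z_n)>t:=v(u_0bz_1\cdots z_n)-2\e\qquad\text{for all }f\in F.
$$
Put $u=u_0b\,\Pi(z)$. Then $uF\subset J_t$ by \eqref{eq:jac}, and
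$$
v(u)\le t+v(\Pi)+3\e\le v(J_t)+3\e.
$$
Let $S$ consist of the generators in \eqref{eq:gen} divided by $u$, and let $\xi=\lceil t\rceil L+A_1+\dv u$. The first two assertions are clear. Since $\ell(L)\ge1$, we have
$$
\lambda(\xi)=v(u)-\lceil t\rceil\ell(L)-\ell(A_1)\le v(\Pi)+3-\ell(A_1).
$$
As $1\in F$, some $s\in S$ has $v(s)\le0$. So $\lambda(\xi)\ge0$ by \eqref{eq:lambda}.
\end{proof}

Now fix a pair and a divisor $H$ as in Proposition \ref{prop:main}(ii). Fix $q$ with $qH$ Cartier and $W\not\subset\Bs|qH|$. Moving $qH$ in its linear equivalence class, we may assume that $W\not\subset\Supp H$.

We may also assume that $M=0$. Indeed, on the model carrying $M$, write the pull-back of $A$ as an ample divisor plus an effective divisor $F$. Then $M+\e A$ is $\R$-linearly equivalent to an effective divisor of value $\e v(F)$. Adding its push-forward to $\Delta$ and dropping $M$ changes $\ld(v)+\ell(D)$ by $O(\e)$. After a further small perturbation, $D\ge K_\cF$ is $\Q$-Cartier. The hypothesis of (ii) now reads
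\begin{equation}\label{eq:hyp}
v(\Xi)+\lambda(D)+\lambda(H)<0 .
\end{equation}

\subsection{The ring of initial terms}
By Lemma \ref{lem:tame}(c), either $v$ is divisorial or its value group is dense. In the dense case our infima need not be attained, and we pass to sequences. Fix a nonprincipal ultrafilter on $\mathbb N$. Sequences that agree on a member of the ultrafilter are identified, and $\lim$ denotes the limit along it in $[-\infty,\infty]$.

In the divisorial case we keep the same notation but \emph{allow only constant sequences}. There, ``$\lim\e_i=0$'' is to be read as ``$\e_i$ is a constant much smaller than the generator of the value group''.

For a sequence $f=(f_i)$ in $K$ put $v(f)=\lim v(f_i)$. For $s\in\R$ let
$$
\KK_s=\{f:v(f)\ge s\}/\{f:v(f)>s\}.
$$
The graded ring $\KK_\bullet=\bigoplus_s\KK_s$ is a domain whose nonzero homogeneous elements are invertible. The field $\KK=\KK_0$ contains $\kappa(v)\supset\C(W)$, and it equals $\kappa(v)$ in the divisorial case.

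Let $\Lambda$ be the group of sequences $\xi=(\xi_i)$ of $\Q$-Cartier divisors such that $\lambda(\xi)=\lim\lambda(\xi_i)$ is finite. The group algebra $\cK=\KK_\bullet[\Lambda]$ is graded by $\R\times\Lambda$. Its elements are written $f[\xi]$. The \emph{weight} of a nonzero element with $f\in\KK_s$ is
$$
\tau(f[\xi])=s+\lambda(\xi).
$$
Let $\cR\subset\cK$ be the graded subring of those $f[\xi]$ for which $f$ has a representative with $f_i\in H^0(\xi_i)$. By \eqref{eq:lambda},
\begin{equation}\label{eq:tau}
\tau\ge0\ \text{ on }\cR\setminus\{0\}.
\end{equation}
Let $\cQ\subset\cK$ be the graded ring of quotients of elements of $\cR$. It contains every element given by constant sequences, and in particular $\kappa(v)$.

A sequence of derivations $\partial_i$ of $K$ with $\lim v(\partial_i)\ge0$ induces a derivation of $\KK_\bullet$ that preserves degrees. Let $\cG\subset\Der\KK$ be the space of derivations of $\KK$ induced in this way by sequences in $\cF$. It is closed under the bracket.

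Choose $\e_i$-optimal tuples for $\Xi$ with $\lim\e_i=0$. By \S\ref{ss:pairs} we can arrange that their entries $z_j$ have $v(z_j)=0$, with one exception. The exception is the \emph{transverse case}, where $v$ is a multiple of $\ord_E$ and $E$ is not invariant. There we take $z_r=x$, a fixed uniformizer, and $v(z_j)=0$ for $j<r$. The dual frames induce commuting independent derivations $\partial_1,\dots,\partial_r$ of $\KK_\bullet$.

In the transverse case $\partial_r$ vanishes on $\KK$. Indeed $\partial_rf=x\,\Xi(z_1,\dots,z_{r-1},f)/\Xi(z)$, and $v(\Xi(z))=v^\circ(\Xi)$ by \eqref{eq:div}. Put $r'=r-1$ in this case and $r'=r$ otherwise. By \eqref{eq:cramer}, $\partial_1,\dots,\partial_{r'}$ is a basis of $\cG$.

Let $\theta\in\cK$ be the product of $[D]$ and the class of $\Xi(z)/z_1\cdots z_r$ in $\KK_{v(\Xi)}$. Thus
$$
\tau(\theta)=v(\Xi)+\lambda(D).
$$
For $g_1,\dots,g_{r'}\in\KK$ put $\Jac(g)=\theta\det(\partial_ig_j)_{i,j\le r'}$.

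Let $u\in\cK$ and $g_1,\dots,g_r\in\KK_\bullet$. Applying \eqref{eq:wr} to lifts of the $ug^\beta$, and then (W2) and (W3) in the fraction field of $\KK_\bullet$, we get
\begin{equation}\label{eq:closed}
ug^\beta\in\cR\ \text{ for all }|\beta|\le k\quad\Longrightarrow\quad u^N\big(\theta\det(\partial_ig_j)_{i,j\le r}\big)^c\in\cR .
\end{equation}
For $k=1$ we have $c=1$. So $\Jac$ takes values in $\cQ$ on $\KK\cap\cQ$. (In the transverse case take $g_r=x$.)

All these constructions, and the lemmas of the next two subsections, apply equally to $(\cT,\Pi,A_0)$ in place of $(\cF,\Xi,D)$.

\subsection{The induced foliation}
Let $K'$ be a finitely generated field with $\C(W)\subset K'\subset\kappa(v)$. We call $K'$ \emph{stable} if the image of $\cG$ in $\Der(K',\KK)=\Der K'\otimes_{K'}\KK$ has the form $\cG'\otimes\KK$ with $\cG'\subset\Der K'$. Then $\cG'$ is a foliation of rank at most $r$, because $\cG$ is closed under the bracket. For $\cT$, every $K'$ is stable and the induced foliation is $\Der K'$, by Lemma \ref{lem:tame}(b).

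\begin{lem}\label{lem:descent}
There is a stable field $K'$ such that $\cG'$ satisfies conditions (a) and (b) of Lemma \ref{lem:curves}.
\end{lem}
\begin{proof}
We first show that stable fields exist. In the divisorial case take $\kappa(v)$. In the dense case, for $\omega\in\Omega^1_K$ put
$$
|\omega|=\inf_{0\ne\partial\in\cF}\big(v(\omega(\partial))-v(\partial)\big).
$$
By \eqref{eq:cramer}, $|\omega|$ is within $\e_i$ of the least value of $v(\omega(\partial))$ on the $i$-th dual frame.

Let $y_1,\dots,y_d\in O_v$ lift a transcendence basis of $\kappa(v)$, and regard the $d\bar y_l$ as linear forms on $\cG$. Number them so that $d\bar y_1,\dots,d\bar y_\rho$ is a basis of their span. For $l>\rho$ write $d\bar y_l=\sum_{j\le\rho}c_jd\bar y_j$ with $c_j\in\KK$, represented by $(c_{j,i})_i$. The forms $\omega_i=dy_l-\sum_jc_{j,i}dy_j$ satisfy $\lim|\omega_i|>0$.

Fix one index $i$ with $|\omega_i|>0$. Multiply $\omega_i$ by an element of $O_v$ so that its coefficients lie in $O_v$ and one of them is a unit. Its reduction vanishes on $\cG$. It is a nontrivial relation between $d\bar y_1,\dots,d\bar y_\rho,d\bar y_l$ with coefficients in $\kappa(v)$. Hence $c_j\in\kappa(v)$. The field generated by $\C(W)$, the $\bar y_l$ and all these coefficients is stable.

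Now take a stable $K'$ of least transcendence degree. Suppose that (b) fails. Then $\cG'\supset\Der(K'/K'')\ne0$ for some field $K''\supset\C(W)$ that is algebraically closed in $K'$. Complete a transcendence basis $y''$ of $K''$ to a transcendence basis $(y'',y')$ of $K'$. The foliation $\cG'$ is spanned by the $\partial/\partial y'_j$ and by combinations of the $\partial/\partial y''_l$ in reduced echelon form. Taking brackets shows that the coefficients of these combinations are killed by the $\partial/\partial y'_j$, so they lie in $K''$. Then $K''$ is stable, which contradicts minimality.

For (a), let $\sum a_jdb_j$ annihilate $\cF$, with $a_j,b_j\in O$. Then $\sum\bar a_j\,\partial\bar b_j=0$ for all $\partial\in\cG$, hence for all $\partial\in\cG'$.
\end{proof}

Fix such a field $K'$. Let $d$ be its transcendence degree and $\rho$ the rank of $\cG'$. Let $\Xi'$ and $\Pi'$ generate $\det\cG'$ and $\det\Der K'$. In rank zero we take the generator $1$.

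\subsection{Estimates at the peaks}
Let $0\ne a\in\cR$ and $\cA=\cR[1/a]$. Any finite set of nonzero elements of $\cQ$ consists of units of $\cA$ once $a$ is sufficiently divisible. We always assume that $\tau(a)>0$ and, in the divisorial case, that the class of $x$ in $\KK_\bullet$ is a unit of $\cA$. Let $\nu_a$ be the order function of the filtration $(a^m\cR)_{m\in\Z}$ of $\cA$. By \eqref{eq:tau},
\begin{equation}\label{eq:nutau}
\nu_a(f)\le\tau(f)/\tau(a)\qquad\text{for }0\ne f\in\cA.
\end{equation}

Let $w$ be a peak of $\nu_a$. Then $w\ge0$ on $\cR$ and $w(a)=1$. It extends to the graded ring $\cA_w$ of quotients $f/h$ with $f,h\in\cA$ and $w(h)<\infty$. Put
$$
\cO_w=\{g\in\KK\cap\cA_w:\ w(g)\ge0\}.
$$
We call $w$ \emph{degenerate} if $v$ is divisorial and $w$ vanishes on all units of $\cA$ that lie in $\KK$. In the dense case no peak is degenerate.

\begin{lem}\label{lem:jac}
Let $w$ be a nondegenerate peak and $g_1,\dots,g_{r'}\in\cO_w$. Then $\Jac(g)\in\cA_w$ and $w(\Jac(g))\ge0$.
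\end{lem}
\begin{proof}
First let $g_1,\dots,g_r\in\KK_\bullet\cap\cA_w$ satisfy $w(g_j)\ge0$. Put $g_0=1$ and $J=\theta\det(\partial_ig_j)_{i,j\le r}$. Clearing denominators and using \eqref{eq:closed} with $k=1$ shows that $J\in\cA_w$.

Let $\e>0$. Clearing denominators again and using (P), we find $u$ with $w(u)<\infty$, $ug_j\in\cA$ and
$$
\nu_a(ug_j)>t:=w(u)-\e\qquad(0\le j\le r).
$$
By \eqref{eq:monomials}, for $k\gg0$ the element $u_k=u^ka^{-\lceil tk\rceil}$ satisfies $u_kg^\beta\in\cR$ for all $|\beta|\le k$. Also $w(u_k)\le\e k$. By \eqref{eq:closed},
$$
w(J)\ge-\frac Nc\,\e k=-(r+1)\e.
$$
So $w(J)\ge0$. This is the assertion, except in the transverse case.

In that case choose a unit $f\in\KK$ of $\cA$ with $w(f)\ne0$. There are integers $p\ne0$ and $p'$ such that $g_r=x^pf^{p'}$ satisfies $0\le w(g_r)<\e$. Since $\partial_r$ kills $\KK$, we have $J=p\,g_r\Jac(g_1,\dots,g_{r-1})$. Let $\e\to0$.
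\end{proof}

We next remove the directions of $\cG$ that are invisible on $K'$, at an arbitrarily small cost in weight.

\begin{lem}\label{lem:theta}
For each $k\ge1$ there are a nonzero $\Theta\in\cQ$ and an integer $c\ge1$, equal to $1$ if $k=1$, with the following properties.
\begin{enumerate}
\item[(i)] $\tau(\Theta)/c\le\tau(\theta)+(r+1)C_0/k$.
\item[(ii)] Let $a$ be sufficiently divisible and let $w$ be a nondegenerate peak of $\nu_a$. For all $y_1,\dots,y_\rho\in K'\cap\cO_w$ we have $\Xi'(y)\in\cA_w$ and
$$
w(\Theta)+c\,w(\Xi'(y))\ge0.
$$
\end{enumerate}
\end{lem}
\begin{proof}
Let $\cN\subset\cG$ be the subspace of derivations that kill $K'$. It is closed under the bracket and has dimension $e=r'-\rho$. Choose $\zeta_1,\dots,\zeta_e\in\KK$ and a basis $\delta_1,\dots,\delta_e$ of $\cN$ such that $(\delta_i\zeta_j)$ is the identity matrix. Computing $\Jac$ in a basis of $\cG$ that extends $\delta$, we find $\theta'\in\KK^\times\theta$ such that
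\begin{equation}\label{eq:block}
\Jac(y,f)=\theta'\,\Xi'(y)\det(\delta_if_j)\qquad\text{for }y\in K'^\rho,\ f\in\KK^e.
\end{equation}
In this proof $N=\binom{k+e}e$ and $c=kN/(e+1)$. The case $e=0$ is allowed.

\emph{Step 1: jets along $\cN$.} Apply Lemma \ref{lem:cheap} to the sets $F_i$ of $i$-th terms of representatives of the monomials $\zeta^\beta$, $|\beta|\le k$, with $\lim\e_i=0$. We get $\xi\in\Lambda$ with $\lambda(\xi)\le C_0$, and finite sets $S_i$. Let $\Sigma\subset\KK$ be the set of classes of the sequences with $s_i\in S_i$. Then $\Sigma[\xi]\subset\cR$. We claim that no nonzero operator $Q=\sum_{|\alpha|\le k}p_\alpha\delta^\alpha$ with $p_\alpha\in\KK$ kills $\Sigma$.

Suppose that $Q$ does. Lift the $p_\alpha$ and $\delta_j$ to sequences, which gives operators $Q_i$ on $K$. Choosing for each $i$ an $s\in S_i$ that minimizes $v(Q_is)$, we see that
$$
\lim\min_{s\in S_i}v(Q_is)>0.
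$$
The $O$-module $\Omega^1_O$ is generated by the differentials of finitely many elements of $O$. Their residues lie in $\C(W)$ and are killed by $\cN$. Hence
$$
\lim\inf_{b\in O}v(\delta_{j,i}b)>0\qquad\text{for all }j,
$$
where the infimum over $b$ is taken before the limit in $i$. By the Leibniz rule, the infimum of $v(Q_i(bs))$ over $b\in O$ and $s\in S_i$ has a positive limit as well. Since $F_i\subset\sum_{s\in S_i}Os$, it follows that $Q\zeta^\beta=0$ for all $|\beta|\le k$. Thus $Q=0$, as claimed.

\emph{Step 2: definition of $\Theta$.} By the claim, there are $g_1,\dots,g_N\in\Sigma$ whose Wronskian is nonzero. Put
$$
\Theta=[N\xi]\,\theta'^c\,\Wr^\delta(g_1,\dots,g_N).
$$
Its weight is $c\,\tau(\theta)+N\lambda(\xi)$, which gives (i). By (W1), $\Theta$ does not depend on the frame $\delta$, once the $g_j$ are chosen. The $1$-jets of the $g_j$ span $\KK^{e+1}$, so we may now take the $\zeta_j$ to be ratios of some of the $g_j$. Then \eqref{eq:block} shows that $\theta'\in\cQ$ and that the $\delta_j$ preserve $\KK\cap\cQ$. Hence $\Theta\in\cQ$.

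\emph{Step 3: proof of (ii).} Take $a$ such that $\theta'$, $\Theta$ and the $g_j[\xi]$ are units of $\cA$. Number the $g_j$ so that $w(g_1[\xi])$ is least. Then $g_j/g_1\in\cO_w$ for all $j$.

For a suitable choice of signs we have $\zeta_j^{\pm1}\in\cO_w$, and $\Jac(y,\zeta^{\pm1})$ is a unit times $\Xi'(y)$. So $\Xi'(y)\in\cA_w$, and we may assume that $w(\Xi'(y))<\infty$. By Lemma \ref{lem:jac},
$$
\mu=\inf\{w(\Jac(y,f)):f\in\cO_w^e\}\in[0,\infty).
$$
Given $\e>0$, choose $b\in\cO_w$ and $f\in\cO_w^e$ with $w(b)\le\e$ and $w(\Jac(y,f))\le\mu+w(b)$. If the infimum is attained, take $b=1$. Otherwise take for $b$ a ratio of two nearly minimal Jacobians with $w(b)>0$, and then choose $f$.

Let $\delta'$ be the basis of $\cN$ for which $(\delta'_if_j)$ is the identity matrix. By Cramer's rule,
$$
\delta'_jg=\Jac(y,f_1,\dots,g,\dots,f_e)/\Jac(y,f),
$$
with $g$ in place of $f_j$. So the derivations $b\delta'_j$ preserve $\cO_w$. By (W1), (W2) and \eqref{eq:block},
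$$
\Theta\,\Xi'(y)^c=(g_1[\xi])^N\big(b^{-e}\Jac(y,f)\big)^c\,\Wr^{b\delta'}(g_1/g_1,\dots,g_N/g_1).
$$
The value of $w$ on the right side is at least $-ec\e$. Let $\e\to0$.
\end{proof}

\subsection{An element of negative weight}
Let $Z_0$ be a smooth model of $K'$ that maps to $W$ and on which the moving part $P$ of the pull-back of $|qH|$ is free. By Lemmas \ref{lem:curves} and \ref{lem:descent}, Proposition \ref{prop:main} will be proved once we derive a contradiction from the following assumption:
\begin{equation}\label{eq:absurd}
qK_{\cG'}+P\text{ is pseudoeffective on every smooth model above }Z_0 .
\end{equation}

\begin{lem}\label{lem:psi}
Under \eqref{eq:absurd}, there is a nonzero $\Psi\in\cQ$ with $\tau(\Psi)<0$ such that $w(\Psi)\ge0$ for all sufficiently divisible $a$ and all nondegenerate peaks $w$ of $\nu_a$.
\end{lem}
\begin{proof}
Let $p_j\in\C(W)$ be a basis of the image of $H^0(qH)\subset O$. Then $p_j[qH]\in\cR$. We normalize $P$ so that $w(P)=-\min_jw(p_j)$ for all valuations $w$ of $K'$. Let $B$ be very ample on $Z_0$, let $b_j$ be a basis of $H^0(B)$, and choose a Cartier divisor $\xi'$ on $X$ with $b_j[\xi']\in\cR$.

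Let $(\Theta,c)$ be given by Lemma \ref{lem:theta} for $\cF$ and an integer $k$. Let $\Theta_\cT$ be given by the same lemma for $\cT$ and the integer $1$. Let $\phi$ be given by Lemma \ref{lem:form} for an integer $m$. Put
$$
\Psi=\big(\phi\,[qH]^m\,[\xi']^{d+1}\,\Theta_\cT\big)^c\,\Theta^{mq}.
$$
As $\tau(\phi)=0$, we have
$$
\frac{\tau(\Psi)}{cmq}\le v(\Xi)+\lambda(D)+\lambda(H)+\frac{(r+1)C_0}k+\frac{(d+1)\lambda(\xi')+\tau(\Theta_\cT)}{mq}.
$$
By \eqref{eq:hyp} this is negative for large $k$ and $m$, which we now fix.

Let $R'\subset K'$ be the ring of an affine open subset of $Z_0$ with \'etale coordinates $y_1,\dots,y_d$. After renumbering and shrinking, we may assume that the $y_j$, $p_j$, $b_j$, $\phi$, $\Pi'(y)$ and $\Xi'(y_1,\dots,y_\rho)$ are units of $R'$. Take $a$ so divisible that $R'\subset\cA$, all the factors of $\Psi$ are units of $\cA$, and Lemma \ref{lem:theta}(ii) applies to $\Theta$ and $\Theta_\cT$. Let $w$ be a nondegenerate peak. Replacing some $y_j$ by their inverses, we may assume that $y_j\in\cO_w$.

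Suppose first that $w$ takes only the values $0$ and $\infty$ on $R'$. Then it vanishes on the units of $R'$. So $w(\phi)=0$, and $w$ is nonnegative on $[qH]$, $[\xi']$, $\Theta_\cT$ and $\Theta$. Hence $w(\Psi)\ge0$.

Otherwise there is $b$, with $b$ or $1/b$ in $R'$, such that $0<w(b)<\infty$. Let $f\in R'$ satisfy $w(f)=\infty$. Apply Lemma \ref{lem:theta}(ii) for $\cT$ to the tuple $y$ with $y_j$ replaced by $f/b^s$. We find that $w(\partial f/\partial y_j)-s\,w(b)$ is bounded below independently of $s$. So $w(\partial f/\partial y_j)=\infty$. The proper ideal $\{w=\infty\}$ of $R'$ is thus stable under all derivations, and is therefore zero.

So $w$ restricts to a valuation of $K'$. Lemma \ref{lem:theta}(ii) gives
$$
w(\Theta_\cT)\ge-w^\circ(\Pi'),\qquad w(\Theta)\ge-c\,w^\circ(\Xi').
$$
In particular this valuation is tame. We also have $w([qH])\ge w(P)$ and $w([\xi'])\ge w(B)$. Lemma \ref{lem:form} now yields $w(\Psi)\ge0$.
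\end{proof}

\subsection{End of the proof}
\emph{The dense case.} By Lemma \ref{lem:peak} there is a peak with $w(\Psi)=\nu_a(\Psi)$. It is nondegenerate, so $\nu_a(\Psi)\ge0$. Since $\tau(\Psi)<0$, this contradicts \eqref{eq:nutau}.

\emph{The divisorial case.} We treat the degenerate peaks by the continuity of restricted volumes. Rescale $v$ and $\ell$ so that $v=\ord_E$, where $E$ is a prime divisor on a resolution $\pi:Y\to X$. To a degree $(s,\xi)$ we attach the \emph{class} $(\xi,\sigma)\in N^1(X)\times\R$, where $\sigma=s+v(\xi)$. The weight is then the linear form $\tau=\sigma-\ell(\xi)$. If $\xi$ is Cartier and $\sigma\ge0$, the piece of $\cR$ of this degree is the image of the restriction map from $H^0(Y,\pi^*\xi-\sigma E)$ to $E$.

Let $\sigma_0=\sigma_v(L)=\ell(L)>0$ and $\gamma_0=(L,\sigma_0)$. Then $\tau(\gamma_0)=0$. The divisor $\pi^*L-\sigma_0E$ has the same volume as $L$, so it is big. Let $U$ be a convex open neighbourhood of $\gamma_0$ on which $\sigma>0$ and $\pi^*\xi-\sigma E$ is big. By \cite[Theorems A and B]{BFJ}, the restricted volume
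$$
\Phi(\xi,\sigma)=\vol_{Y|E}(\pi^*\xi-\sigma E)
$$
depends only on the class and extends to a continuous function on $U$. By \eqref{eq:tau}, $\tau\ge0$ on the open set $U^+=\{\Phi>0\}$. Hence $\tau>0$ there.

The point $\gamma_0$ lies in the closure of $U^+$. Indeed $E\not\subset\B_-(\pi^*L-\sigma_0E)$. Writing this divisor as ample plus effective gives $\sigma_1\ge\sigma_0$ with $E\not\subset\B_+(\pi^*L-\sigma_1E)$. So $E$ is not in the augmented base locus of any proper convex combination of the two divisors, and $\Phi$ is positive at such combinations.

Let $\psi$ be the class of $\Psi$. Since $\tau(\psi)<0$, we can choose a rational $\gamma\in U^+$ so close to $\gamma_0$ that the ray $\gamma+\R_{\ge0}\psi$ reaches $\{\tau=0\}$ inside $U$. There is then a least $t_1>0$ with $\Phi(\gamma+t_1\psi)=0$. As $\Phi(\gamma)>0$, there are $g_1,\dots,g_n\in\cR$ of the same degree, of class $m_0\gamma$ say, such that $g_2/g_1,\dots,g_n/g_1$ are algebraically independent.

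Let $j,l$ be positive integers with $t=j/(m_0l)<t_1$. The elements
$$
\chi_\beta=g^\beta\Psi^j,\qquad|\beta|=l,
$$
have a common degree, of class $m_0l(\gamma+t\psi)$. Since $\Phi(\gamma+t\psi)>0$, some positive multiple of this degree, say $p$ times it, is the degree of a nonzero $g'\in\cR$. Take $a$ as in Lemma \ref{lem:psi}, and so divisible that $\Psi$, $g'$ and the $g_i$ are units of $\cA$.

If $w$ is a nondegenerate peak, then $w(\chi_\beta)\ge0$ by Lemma \ref{lem:psi}. If $w$ is degenerate, it vanishes on the unit $\chi_\beta^p/g'\in\KK$, so again $w(\chi_\beta)\ge0$. By Lemma \ref{lem:peak}, $\nu_a(\chi_\beta)\ge0$.

Let $\e>0$ be rational. By \eqref{eq:monomials}, for large and divisible $k$, the product of $a^{\e k}$ with any monomial of degree $k$ in the $\chi_\beta$ lies in $\cR$. These products span a space of dimension $\binom{kl+n-1}{n-1}$. Letting $k\to\infty$ and then $\e\to0$ gives
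$$
\Phi(\gamma+t\psi)\ge m_0^{1-n}.
$$
The bound does not depend on $t$. Letting $t\to t_1$ contradicts $\Phi(\gamma+t_1\psi)=0$.

So \eqref{eq:absurd} is impossible in both cases. This proves Proposition \ref{prop:main} and Theorem A. \qed

\section{Proof of Theorem B}

We return to the notation of Theorem B, with $L=D+H$. If $V\subset\B_-(L)$, then $V$ is a component of $\B_-(L)$ and Theorem A applies. We therefore assume that $V\not\subset\B_-(L)$. Recall from \cite[\S1]{ELMNP} that for every sufficiently small ample $\R$-divisor $A$,
\begin{equation}\label{eq:perturb}
\B_+(L)=\B(L-A)=\B_-(L-A).
\end{equation}

In case (i) put $\eta=0$. In case (ii), curves of bounded $H$-degree have only finitely many numerical classes. We can thus fix $0<\eta<1$ so small that $(1-\eta)H\cdot C<r+1$ implies $H\cdot C\le r+1$ for every curve $C$. We also ask that \eqref{eq:perturb} hold for $A=tH$ whenever $0<t\le\eta$.

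\begin{lem}\label{lem:short}
For every integer $m\ge0$ there are $\Q$-Cartier divisors $H_0$ and $P$ such that $H_0-(1-\eta)H$ and $P-mL$ are ample and $W$ is $(H_0+P)$-short.
\end{lem}
\begin{proof}
We will take the two ample differences small, so that $D+H_0+P$ is close to
$$
L'=(m+1)L-\eta H.
$$
If $W=X$, we are in case (ii), $L'$ is not pseudoeffective, and \eqref{eq:notpsef} applies. If $W\ne X$, it is enough to find $(v,\ell)$ as in Proposition \ref{prop:main}, with centre $W$, such that $\ld(v)+\ell(L')>0$.

In case (ii), $W$ is a component of $\B_-(L')=\nn(L')$. Apply Proposition \ref{prop:main} to $L'$. Then $\ell(L')>0$, and $\ld(v)\ge0$ by Lemma \ref{lem:tame}(a).

In case (i), fix a small ample $A$ such that $L-A$ is $\Q$-Cartier. By \eqref{eq:perturb}, the base ideal of some multiple $p(L-A)$ contains a power $\fm_W^e$ at the generic point of $W$. For $0<t<1$, $W$ is a component of $\nn(L-tA)$. Apply Proposition \ref{prop:main} to $L-tA$. By part (i) of that proposition,
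$$
0<\ell(L-tA)=(1-t)\ell(L)+t\,\ell(L-A)\le(1-t)\ell(L)+\frac{te}p\,v(\fm_W).
$$
By hypothesis and Lemma \ref{lem:tame}(a), $\ld(v)\ge\e\,v(\fm_W)$ with $\e>0$ independent of $t$. Hence $\ld(v)+(m+1)\ell(L)>0$ when $t$ is small.
\end{proof}

If $V=W$, take $m=0$. Then $H_0+P$ is ample, and $V$ is covered by rational curves tangent to $\cF$ with $(1-\eta)H\cdot C<r+1$. This proves the theorem in that case.

Now let $V\ne W$ be a component of $\B(L)$. Choose effective $\R$-divisors $G_1,\dots,G_p\sim_\R L$ whose supports have intersection $\B(L)$. Choose effective Cartier divisors $G'_j$ with $\Supp G'_j=\Supp G_j$, and an integer $m$ with $mG_j\ge(r+1)G'_j$ for all $j$. Let $H_0$ and $P$ be given by Lemma \ref{lem:short}. Since $P-mL$ is ample and $V\not\subset\B_-(L)$,
\begin{equation}\label{eq:P}
V\not\subset\B(P),\qquad\B\big(P-(r+1)G'_j\big)\subset\Supp G_j .
\end{equation}

Let $x\in V$ lie neither in $\B(P)$ nor in another component of $\B(L)$. Let $q$ be sufficiently divisible. Then $|qH_0|$ is free and $x\notin\Bs|qP|$. Since $W$ is $(H_0+P)$-short, there is a rational curve $C$ through $x$, tangent to $\cF$, with
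$$
qH_0\cdot C+\mov_C|qP|\ \le\ \mov_C|q(H_0+P)|\ <\ q(r+1).
$$
In particular $(1-\eta)H\cdot C<r+1$, so $H\cdot C\le r+1$.

It remains to see that $C\subset V$. Suppose that $C\not\subset\Supp G_j$ for some $j$. By \eqref{eq:P}, $|qP|$ has a member that is at least $q(r+1)G'_j$ and does not contain $C$. As $x\in\Supp G'_j$, its pull-back to the normalization of $C$ has multiplicity at least $q(r+1)$ at a point above $x$. That point is not a base point, so $\mov_C|qP|\ge q(r+1)$. This is a contradiction. Hence $C\subset\B(L)$, and $C\subset V$ by the choice of $x$. \qed

\end{document}
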